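\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{A short proof of H\"ormander's theorem\\ for the fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Baudoin and Hairer: under H\"ormander's
condition at the starting point, the solution of an equation driven by a fractional
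Brownian motion with Hurst parameter $H>1/2$ has a smooth density. Norris' lemma is
replaced by an inequality between moments at fixed times, which rests on the fact
that a non-degenerate Gaussian vector in finite dimension has a bounded density.
\end{abstract}

\tableofcontents

\section{Introduction}

H\"ormander's theorem of 1967 \cite{Hor67} deduces the hypoellipticity of a second
order operator from a condition on the Lie brackets of its vector fields. Malliavin
\cite{Mal76} found a probabilistic route to it: the solution of a stochastic
differential equation has a smooth density once a certain random matrix, now named
after him, has inverse moments of all orders. Since the works of Bismut \cite{Bis81},
Kusuoka and Stroock \cite{KS85} and Norris \cite{Nor86}, this matrix has been
controlled by an induction over brackets. The hard part is the induction step, known
as Norris' lemma, which says that a stochastic integral is rarely small unless its
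integrands are small.

For a fractional Brownian motion with Hurst parameter $H>1/2$, the equation can be
solved path by path \cite{NR02}. Nualart and Saussereau \cite{NS09} and Hu and
Nualart \cite{HN07} established the differentiability and integrability of the
solution and treated the elliptic case. Baudoin and Hairer \cite{BH07} then obtained
a smooth density under H\"ormander's condition. Their Norris lemma comes from the
concentration of discrete quadratic variations, on two nested time scales.

The simplest approach we know of so far is that of Hairer and Pillai \cite{HP13},
which Cass, Hairer, Litterer and Tindel \cite{CHLT15} extended to a large class of
Gaussian processes; see \cite[Chapters 6 and 11]{FH20} for a textbook account of the
method. It was designed for rougher noises, but even for $H>1/2$ the induction is
preceded by three steps. One first shows that the noise is \emph{H\"older rough}: it
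oscillates near every time, on every scale and in every direction, with a modulus
that has all inverse moments. This takes a small ball estimate, a covering of the
sphere and a union bound over times and scales. One then proves a pathwise Norris
lemma, first for the integrand of the noise and afterwards for the drift. Finally, an
interpolation inequality relates the supremum norm to the Malliavin matrix.

The proof given here starts from the observation that uniformity in time and scale is
not needed. If we measure a process by its moments at fixed times, restricted to the
event where the Malliavin matrix is small, then we only ever look at one
deterministic time and one deterministic scale. For a moment of a given order it is
moreover enough to sample the noise at a fixed number of points. The roughness
estimate thus shrinks to a statement about a single Gaussian matrix of fixed size
(Lemma~\ref{lem:gauss}), which requires no concentration inequality, local
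non-determinism, covering or union bound. Next, the error in Young's estimate over a
time $\delta$ is $o(\delta)$, so that time can be treated as one more component of
the noise. One inequality (Proposition~\ref{prop:main}) then controls all the
integrands at once, drift included, and the same inequality starts the induction, so
that no separate interpolation inequality is required.

Several ideas are borrowed. The induction over brackets is the classical one.
Freezing the integrand on a short interval and optimising over its length is the
mechanism of \cite[Proposition~1]{HP13}, and Norris-type estimates for non-adapted
processes appear in \cite{BH07,HM11,HP13}. Bounding the least singular value of a
random matrix through the distance from each column to the span of the others is a
standard device, see for instance \cite{RV08}. Finitely many Gaussian observations
are also used in \cite[Appendix~D]{CCI25}, as a step towards H\"older roughness.

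Section~\ref{sec:prelim} fixes the notation and recalls Young's estimate and
Malliavin's criterion. Section~\ref{sec:ineq} proves the moment inequality, and
Section~\ref{sec:main} deduces the theorem. The only facts about the equation that we
quote are its differentiability and moment bounds. These hold for arbitrary smooth
bounded vector fields and are already needed in the elliptic case. No result of
\cite{BH07} is used.

\section{Young integrals and Malliavin calculus for fractional Brownian motion}
\label{sec:prelim}

Throughout, we fix
\[
\tfrac12<\gamma<H<1\;,\qquad \theta=1-\frac1{2\gamma}\in(0,1)\;.
\]
For a function $f$ on $[0,1]$ we write
$\|f\|_\gamma=\sup_t|f_t|+\sup_{s\ne t}|f_t-f_s|/|t-s|^\gamma$. The notation $L^p$
always refers to the probability space, and $C$ denotes a deterministic constant that
may change from line to line.

If $\|f\|_\gamma$ and $\|g\|_\gamma$ are finite, the Riemann--Stieltjes integral
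$\int f\,dg$ exists, obeys the ordinary rules of calculus, and satisfies Young's
estimate \cite{You36}
\begin{equation}\label{e:young}
\Bigl|\int_t^s f_r\,dg_r-f_t\,(g_s-g_t)\Bigr|
\le C_\gamma\|f\|_\gamma\|g\|_\gamma\,|s-t|^{2\gamma}
\end{equation}
for all $s,t\in[0,1]$, in either order.

Let $B=(B^1,\ldots,B^d)$ be a fractional Brownian motion with Hurst parameter $H$.
Its components are independent continuous centred Gaussian processes with $B^i_0=0$
and $\E|B^i_t-B^i_s|^2=|t-s|^{2H}$, and $\|B\|_\gamma$ has moments of all orders. We
add time as a component by setting
\[
B^0_t=t\;,\qquad \bar B=(B^0,B^1,\ldots,B^d)\;.
\]

Let $\CH$ be the completion of the $\R^d$-valued step functions on $[0,1]$ under the
norm $\|f\|_\CH^2=\E\bigl(\int_0^1\scal{f,dB}\bigr)^2$. It contains every bounded
measurable $f$, and the spectral representation of $B$ (see \cite{PT00}) gives
\begin{equation}\label{e:spectral}
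\|f\|_\CH^2=c_H\int_\R|\hat f(\xi)|^2\,|\xi|^{1-2H}\,d\xi\;,
\end{equation}
where $c_H>0$ and $\hat f(\xi)=\int_0^1e^{-i\xi s}f_s\,ds$. In particular a non-zero
step function has a non-zero norm. Hence the vector $(B^i_{t_1},\ldots,B^i_{t_m})$
has an invertible covariance matrix whenever $i\ge1$ and $0<t_1<\dots<t_m\le1$.

We denote by $\mathbf D$ the Malliavin derivative with respect to $B$, which takes
its values in $\CH$, and by $\D^\infty$ the space of random variables that belong to
every $L^p$ together with their derivatives of all orders. Malliavin's criterion
\cite[Section~2.1]{Nua06} reads as follows.

\begin{theorem}\label{theo:crit}
Let $F^1,\ldots,F^n\in\D^\infty$ and let
$\Gamma=(\scal{\mathbf DF^k,\mathbf DF^l}_\CH)_{1\le k,l\le n}$ be their Malliavin
matrix. If $\E(\det\Gamma)^{-p}<\infty$ for all $p\ge1$, then $(F^1,\ldots,F^n)$ has
a $C^\infty$ density on $\R^n$.
\end{theorem}

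\section{A moment inequality for integrals with respect to fractional Brownian motion}
\label{sec:ineq}

We want to recover the integrand of a Young integral from a few values of the
integral. The first lemma does this when the integrand is constant in time.

\begin{lemma}\label{lem:gauss}
Let $p\ge1$ and let $m>p+d$ be an integer. There is a measurable function $\Lambda$
of the path such that $\Lambda(B)\in L^p$ and, almost surely,
\[
|u|\le\Lambda(B)\sum_{k=1}^m\bigl|\scal{u,\bar B_{k/m}}\bigr|
\qquad\text{for all }u\in\R^{d+1}.
\]
\end{lemma}

\begin{proof}
Consider the vectors $G^i=(B^i_{1/m},B^i_{2/m},\ldots,B^i_1)\in\R^m$, $0\le i\le d$.
For $i\ge1$, let $\rho_i$ be the distance from $G^i$ to the span of the $d$ other
vectors. The vector $G^i$ is independent of the others, and it is Gaussian with
covariance at least $\sigma^2\mathrm{Id}$ for some $\sigma>0$. Condition on the
others and choose $m-d$ orthonormal vectors orthogonal to them. The coordinates of
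$G^i$ along these form a Gaussian vector in $\R^{m-d}$ of length at most $\rho_i$.
Its covariance is again at least $\sigma^2\mathrm{Id}$, so its density is at most
$(2\pi\sigma^2)^{-(m-d)/2}$. Therefore
\[
\P(\rho_i\le r)\le C\,r^{m-d}\;,\qquad r>0\;,
\]
and $1/\rho_i\in L^q$ for some $q>p$.

Now let $z=\sum_{i=0}^du_iG^i$, so that $z_k=\scal{u,\bar B_{k/m}}$. For $i\ge1$, the
definition of $\rho_i$ gives $|u_i|\le|z|/\rho_i$. The last coordinate of $z$ gives
$|u_0|\le|z|+\sum_{i\ge1}|u_i|\,|B^i_1|$. Since $|z|\le\sum_k|z_k|$, we can take
\[
\Lambda(B)=1+\sum_{i=1}^d\frac{1+|B^i_1|}{\rho_i}\;,
\]
which belongs to $L^p$ by H\"older's inequality.
\end{proof}

The size of a process $y$ on an event $A$ will be measured by
\[
\|y\|_{A,p}=\sup_{t\in[0,1]}\|\one_A\,y_t\|_{L^p}\;.
\]
Note that the supremum is outside the expectation. The next inequality takes the
place of Norris' lemma.

\begin{proposition}\label{prop:main}
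Let $a=(a^0,\ldots,a^d)$ be a process, adapted or not, such that $\|a\|_\gamma$ has
moments of all orders. Let $y_0$ be a random variable and let
\[
y_t=y_0+\sum_{i=0}^d\int_0^ta^i_s\,dB^i_s\;.
\]
Then, for every $p\ge1$, there is a constant $C$ such that
\begin{equation}\label{e:main}
\|a\|_{A,p}\le C\,\|y\|_{A,2p}^{\theta}\qquad\text{for every event }A.
\end{equation}
\end{proposition}

\begin{remark}
The number $m$ of sample points in the proof grows with $p$, but it affects only the
constant and not the exponent $\theta$. For this reason we never need to know how the
bound of Lemma~\ref{lem:gauss} depends on $m$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $m$ and $\Lambda$ from Lemma~\ref{lem:gauss} with $2p$ in place of $p$. Fix
$t\in[0,1]$ and $\delta\in(0,\frac12]$, and choose $h=\pm\delta$ so that
$t+h\in[0,1]$. The process
\[
B'_s=\delta^{-H}(B_{t+hs}-B_t)\;,\qquad s\in[0,1]\;,
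\]
is again a fractional Brownian motion. The lemma holds for all $u$ simultaneously, so
we may apply it to $B'$ and to the random vector
$u=(h\,a^0_t,\delta^Ha^1_t,\ldots,\delta^Ha^d_t)$, which satisfies
$|u|\ge\delta|a_t|$. With $t_k=t+hk/m$, this yields
\[
\delta\,|a_t|\le\Lambda(B')\sum_{k=1}^m\bigl|\scal{a_t,\bar B_{t_k}-\bar B_t}\bigr|
\le\Lambda(B')\sum_{k=1}^m\bigl(|y_{t_k}-y_t|+M\delta^{2\gamma}\bigr)\;.
\]
The second step is \eqref{e:young}, and $M=C\|a\|_\gamma\|\bar B\|_\gamma$ has
moments of all orders. Multiply by $\one_A$, take $L^p$ norms and use the
Cauchy--Schwarz inequality. The law of $\Lambda(B')$ depends neither on $t$ nor on
$\delta$, so that, with $\eta=\|y\|_{A,2p}$,
\[
\|a\|_{A,p}\le C\,\bigl(\delta^{-1}\eta+\delta^{2\gamma-1}\bigr)\;,
\]
where $C$ does not depend on $A$ or $\delta$. If $0<\eta\le1$, the choice
$\delta=\frac12\eta^{1/(2\gamma)}$ gives \eqref{e:main}. If $\eta=0$, let
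$\delta\to0$. If $\eta>1$, it suffices to bound $\|a\|_{A,p}$ by the $L^p$ norm of
$\|a\|_\gamma$.
\end{proof}

\section{Smoothness of the density under H\"ormander's condition}
\label{sec:main}

Let $V_0,\ldots,V_d$ be smooth vector fields on $\R^n$, bounded together with all
their derivatives, and consider the equation
\begin{equation}\label{e:sde}
X_t=x_0+\int_0^tV_0(X_s)\,ds+\sum_{i=1}^d\int_0^tV_i(X_s)\,dB^i_s\;.
\end{equation}
We recall its basic properties, which involve no non-degeneracy assumption. They go
back to \cite{NR02,NS09,HN07}. For the moments of the H\"older norms in the presence
of a drift, see \cite[Section~3]{HP11} and \cite[Proposition~3.1]{Ina16}; for the
smoothness in the sense of Malliavin, see also \cite[Theorem~1.2]{Ina14}.

\begin{theorem}\label{theo:flow}
Equation \eqref{e:sde} has a unique solution with $\gamma$-H\"older paths. Its
Jacobian $J_t=\partial X_t/\partial x_0$ is invertible, and
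\begin{equation}\label{e:jac}
J_t^{-1}=\mathrm{Id}-\sum_{i=0}^d\int_0^tJ_s^{-1}DV_i(X_s)\,dB^i_s\;.
\end{equation}
The norms $\|X\|_\gamma$, $\|J\|_\gamma$ and $\|J^{-1}\|_\gamma$ have moments of all
orders. The components of $X_1$ belong to $\D^\infty$, and
\begin{equation}\label{e:deriv}
\mathbf D^j_tX_1=J_1J_t^{-1}V_j(X_t)\;,\qquad 1\le j\le d\;,\quad 0\le t\le1\;.
\end{equation}
\end{theorem}

Write $[V,W]=DW\,V-DV\,W$ for the Lie bracket, and define finite sets of vector
fields by
\[
\CV_1=\{V_1,\ldots,V_d\}\;,\qquad
\CV_{k+1}=\{[V_i,W]\,:\,0\le i\le d,\ W\in\CV_k\}\;,
\]
and $\bar\CV_N=\CV_1\cup\dots\cup\CV_N$. We can now state the theorem of Baudoin and
Hairer.

\begin{theorem}\label{theo:main}
Suppose that, for some $N$, the vectors $W(x_0)$ with $W\in\bar\CV_N$ span $\R^n$.
Then $X_t$ has a $C^\infty$ density with respect to Lebesgue measure for every $t>0$.
\end{theorem}

\begin{remark}
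The hypothesis is made at $x_0$ only, and the drift may enter the brackets any number
of times. As usual, $V_0$ itself is not counted. The indexing in the arXiv version of
\cite{BH07} formally includes it, but this cannot be intended, as the example
$n=d=1$, $V_0=1$, $V_1=0$ shows. Every other vector field listed there belongs to one
of the sets $\CV_k$.
\end{remark}

To start the induction, we use the fact that the norm of $\CH$ controls primitives.

\begin{lemma}\label{lem:prim}
There is a constant $C$ such that $\bigl|\int_0^tf_s\,ds\bigr|\le C\|f\|_\CH$ for all
$t\in[0,1]$ and all bounded measurable $f\colon[0,1]\to\R^d$.
\end{lemma}

\begin{proof}
The Fourier transform of $\one_{[0,t]}$ is bounded by $\min(1,2/|\xi|)$. By
Plancherel's identity, the Cauchy--Schwarz inequality and \eqref{e:spectral},
\[
\Bigl|\int_0^tf_s\,ds\Bigr|^2
\le C\,\|f\|_\CH^2\int_\R\min(1,4\xi^{-2})\,|\xi|^{2H-1}\,d\xi\;.
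\]
The last integral is finite because $H<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By self-similarity, $X_t$ has the law of the solution at time $1$ of the equation
with vector fields $tV_0,t^HV_1,\ldots,t^HV_d$. This change multiplies each bracket
by a positive number, so it is enough to consider $X_1$.

Let $\lambda\ge0$ be the smallest eigenvalue of the Malliavin matrix $\Gamma$ of
$X_1$, and let $v$ be a corresponding unit eigenvector, chosen measurably. (For
instance, normalise the first non-zero column of the orthogonal projection onto the
eigenspace.) For $W\in\bigcup_k\CV_k$, set
\[
Z^W_t=\scal{v,J_1J_t^{-1}W(X_t)}\;.
\]
Since $|v|=1$ and $W$ is bounded and Lipschitz, Theorem~\ref{theo:flow} shows that
$\|Z^W\|_\gamma$ has moments of all orders. By \eqref{e:sde}, \eqref{e:jac} and the
chain rule, applied path by path,
\begin{equation}\label{e:chain}
Z^W_t=Z^W_0+\sum_{i=0}^d\int_0^tZ^{[V_i,W]}_s\,dB^i_s\;,
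\end{equation}
and by \eqref{e:deriv},
\begin{equation}\label{e:lambda}
\lambda=\scal{v,\Gamma v}=\bigl\|(Z^{V_1},\ldots,Z^{V_d})\bigr\|_\CH^2\;.
\end{equation}

Let $\eps\in(0,1]$ and $A=\{\lambda\le\eps^2\}$. We claim that, for all $k\ge1$,
$W\in\CV_k$ and $p\ge1$, there is a constant $C$ independent of $\eps$ such that
\begin{equation}\label{e:induction}
\|Z^W\|_{A,p}\le C\,\eps^{\theta^k}\;.
\end{equation}
For $W=V_j$ with $j\ge1$, Lemma~\ref{lem:prim} and \eqref{e:lambda} show that
$y_t=\int_0^tZ^{V_j}_s\,ds$ is bounded by $C\eps$ on $A$.
Proposition~\ref{prop:main} with $a=(Z^{V_j},0,\ldots,0)$ therefore gives the case
$k=1$. The step from $k$ to $k+1$ is the same proposition applied to \eqref{e:chain},
which gives $\|Z^{[V_i,W]}\|_{A,p}\le C\|Z^W\|_{A,2p}^\theta$ for $0\le i\le d$.

It remains to look at time $0$, where $Z^W_0=\scal{J_1^Tv,W(x_0)}$. By hypothesis,
$w\mapsto\sum_{W\in\bar\CV_N}|\scal{w,W(x_0)}|$ is a norm on $\R^n$. Hence
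\[
1=|v|\le|J_1^{-1}|\,|J_1^Tv|\le C\,|J_1^{-1}|\sum_{W\in\bar\CV_N}|Z^W_0|\;.
\]
Multiplying by $\one_A$ and taking $L^p$ norms, we obtain from the Cauchy--Schwarz
inequality and \eqref{e:induction} that
\[
\P(\lambda\le\eps^2)^{1/p}
\le C\,\|J_1^{-1}\|_{L^{2p}}\sum_{W\in\bar\CV_N}\|Z^W\|_{A,2p}
\le C\,\eps^{\theta^N}\;.
\]
Here $p$ is arbitrary and $\theta^N$ does not depend on it. Thus $\lambda$ is almost
surely positive and $1/\lambda$ has moments of all orders. Since
$\det\Gamma\ge\lambda^n$, Theorem~\ref{theo:crit} applies to $X_1$.
\end{proof}

\end{document}
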